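\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Orthogonality and the randomized GP hierarchy]
{Orthogonality and the randomized Gross-Pitaevskii hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the averaged estimate of Sohinger and Staffilani
for the randomized collision operator on $\T^3$, in the full range
$\alpha>\frac34$ and with an explicit constant. The original proof goes
through the ways in which six frequencies can pair up. We use instead the
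fact that, apart from the terms forming the mean, the product of random signs
attached to a term determines its frequencies up to one transposition. The
estimate then follows from orthogonality and the Cauchy-Schwarz inequality.

The argument works on $\T^d$ for $\alpha>\frac d4$. We show that this range is
optimal for general density matrices, even after integration in time, and
that it becomes $\alpha\geq0$ for permutation symmetric ones. We also recover
the two theorems of Sohinger and Staffilani on Duhamel expansions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}

This note concerns the \emph{Gross-Pitaevskii hierarchy}
\begin{equation}\label{GP}
i\partial_t\gamma^{(k)}+(\Delta_{\vec x_k}-\Delta_{\vec x_k'})\gamma^{(k)}
=\sum_{j=1}^k B_{j,k+1}\gamma^{(k+1)},\qquad k\geq1,
\end{equation}
on a torus $\Lambda$. The unknown $\gamma^{(k)}$ is a function on
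$\Lambda^k\times\Lambda^k$, called a \emph{density matrix of order $k$}. The
\emph{collision operator} is $B_{j,k+1}=B^+_{j,k+1}-B^-_{j,k+1}$, where the
two terms restrict a density matrix to $x_{k+1}=x_{k+1}'=x_j$ and to
$x_{k+1}=x'_{k+1}=x_j'$ respectively. Such restrictions are unbounded on
Sobolev spaces of low order, and this is an obstacle to iterating Duhamel's
formula in \eqref{GP}.

Sohinger and Staffilani \cite{SS} inserted random signs into the Fourier
expansion of $B_{j,k+1}$. Their main result says that the resulting operator
$[B_{j,k+1}]^\omega$ is bounded in mean square. In its statement,
$S^{(k,\alpha)}$ takes $\alpha$ derivatives in each variable and $\Omega$ is
the probability space; see Section \ref{sec:notation} for the definitions.

\begin{introtheorem}[{\cite[Theorem 3.1]{SS}}]\label{thm:intro1}
For every $\alpha>\frac34$ there is a constant $C_0=C_0(\alpha)$ such that
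\[
\big\|S^{(k,\alpha)}[B_{j,k+1}]^\omega\gamma\big\|
_{L^2(\Omega\times\T^{3k}\times\T^{3k})}
\leq C_0\big\|S^{(k+1,\alpha)}\gamma\big\|
_{L^2(\T^{3(k+1)}\times\T^{3(k+1)})}
\]
whenever $1\leq j\leq k$ and $\gamma$ is a density matrix of order $k+1$.
\end{introtheorem}

No symmetry or positivity of $\gamma$ is assumed. Our purpose is to prove
Theorem \ref{thm:intro1} directly from the definitions, in less than a page.
The proof isolates the terms responsible for the exponent $\frac34$, and this
leads to the following complement.

\begin{introtheorem}\label{thm:intro2}
If $\alpha\leq\frac34$, the estimate of Theorem \ref{thm:intro1} fails, and so
does its spacetime form \eqref{spacetime}. For permutation symmetric density
matrices, both hold for every $\alpha\geq0$.
\end{introtheorem}

It is suggested in \cite[Subsection 1.3]{SS} that dispersion might enlarge the
range of $\alpha$ in the spacetime form. Theorem \ref{thm:intro2} rules this
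out for general density matrices.

\subsection{Previously known results}

The hierarchy \eqref{GP} is central to the derivation of the cubic nonlinear
Schr\"odinger equation from many-body dynamics by Erd\H{o}s, Schlein and Yau
\cite{ESY}. Klainerman and Machedon \cite{KM} based a proof of conditional
uniqueness on $\mathbb R^3$ on a spacetime estimate for $B_{j,k+1}$. Gressman,
Sohinger and Staffilani \cite{GSS} showed that on $\T^3$ this deterministic
estimate is true for $\alpha>1$ and false for $\alpha=1$.

The proof of Theorem \ref{thm:intro1} in \cite{SS} expands the square of the
norm and examines the coincidences among six frequencies for which the
expectation does not vanish. There are six main cases, which branch into
twenty, and a matrix notation is set up to record the resulting sums. The
extension to $\T^d$ with $\alpha>\frac d4$ is noted in \cite[Remark 3.7]{SS}.
Sohinger \cite{S} later used the theorem to construct local solutions of a
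randomized hierarchy. We are not aware of another proof of it.

The tools we use are classical. The orthonormality of products of independent
signs is that of the Walsh system; see Paley \cite{P}. Removing from a cubic
interaction the terms in which the conjugated frequency equals one of the other
two is the decomposition behind Wick ordering, used by Bourgain \cite{B} for
the Schr\"odinger equation with Gaussian data; see also \cite{CO,OW}. We bound
these terms by the weighted Cauchy-Schwarz inequality that appears in Case
IA3) of the proof in \cite{SS}. The cancellation that we use for symmetric
density matrices is analogous to the disappearance of the trace from a
commutator, which Hadama and Rout \cite{HR} exploit for the one-particle
equation.

\subsection{Ideas and techniques used in the proofs}

Each Fourier coefficient of $[B^\pm_{j,k+1}]^\omega\gamma$ has the form
\[
X=\sum_{a+b-c=\xi}h_\xi h_ah_bh_c\,f(a,b,c),
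\]
where the $h_q$ are independent signs and $f$ is deterministic. We do not
expand $|X|^2$. The terms with $c\in\{a,b\}$ are not random, and their sum is
the mean of $X$. They have only one free frequency, and they are controlled by
$\sum_q\jb{q}^{-4\alpha}$. In every other term, the random variable
$h_ah_bh_c$ and the relation $a+b-c=\xi$ determine $(a,b,c)$ up to the order
of $a$ and $b$. Hence the variance of $X$ is at most $2\sum|f|^2$. This
observation takes the place of the enumeration of pairings.

\subsection{Organization of the paper}

Section \ref{sec:notation} contains the definitions, and Section
\ref{sec:main} the proof of Theorem \ref{thm:intro1}. The later sections are
not needed for that proof. Theorem \ref{thm:intro2} is proved in Section
\ref{sec:range}. In Section \ref{sec:duhamel} we obtain the results of
\cite{SS} on Duhamel expansions.

\section{Notation}\label{sec:notation}

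From now on $\Lambda=\T^d=(\mathbb R/2\pi\Z)^d$ with $d\geq1$, and
$\jb{q}=(1+|q|^2)^{1/2}$. We give $\Lambda$ total measure one. Using Lebesgue
measure instead changes $C_0$ only by a power of $2\pi$ that does not depend on
$j$ or $k$.

\subsection{Fourier series and Sobolev norms of density matrices}

To a list of frequencies $\eta=(\vec\xi_k;\vec\xi_k')\in(\Z^d)^{2k}$ we
associate the function
\[
e_\eta(\vec x_k;\vec x_k')
=\exp\Big(i\sum_{r=1}^k(\xi_r\cdot x_r-\xi_r'\cdot x_r')\Big).
\]
These functions are an orthonormal basis of $L^2(\Lambda^k\times\Lambda^k)$,
and we write $\gamma=\sum_\eta\widehat\gamma(\eta)e_\eta$. Differentiation and
the free evolution act by
\[
S^{(k,\alpha)}e_\eta=\prod_{r=1}^k\jb{\xi_r}^\alpha\jb{\xi'_r}^\alpha\,e_\eta,
\qquad
\U^{(k)}(t)e_\eta=e^{-it\sum_r(|\xi_r|^2-|\xi'_r|^2)}e_\eta .
\]
Let $H^\alpha_k$ be the Hilbert space with norm
$\|S^{(k,\alpha)}\gamma\|_{L^2(\Lambda^k\times\Lambda^k)}$. The operator
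$\U^{(k)}(t)$ is unitary on it. Since
$|a+b-c|^2\leq3(|a|^2+|b|^2+|c|^2)$, for $\alpha\geq0$ we have
\begin{equation}\label{weight}
\jb{a+b-c}^{2\alpha}\leq3^\alpha\,W(a,b,c),\qquad\text{where}\quad
W(a,b,c):=\jb{a}^{2\alpha}\jb{b}^{2\alpha}\jb{c}^{2\alpha}.
\end{equation}

\subsection{The randomized collision operator}

Let $(h_q)_{q\in\Z^d}$ be independent random variables on $\Omega$, each equal
to $\pm1$ with probability $\frac12$. For a finite set $A\subset\Z^d$, put
$h_A=\prod_{q\in A}h_q$. Then $h_Ah_{A'}=h_{A\triangle A'}$, so by independence
\begin{equation}\label{walsh}
\text{the functions $h_A$ are orthonormal in $L^2(\Omega)$.}
\end{equation}

Let $\Gamma_\xi=\{(a,b,c)\in(\Z^d)^3:a+b-c=\xi\}$. The operator of \cite{SS} is
$[B_{j,k+1}]^\omega=[B^+_{j,k+1}]^\omega-[B^-_{j,k+1}]^\omega$, where
\begin{align}
\big([B^+_{j,k+1}]^\omega\gamma\big)^{\wedge}(\vec\xi_k;\vec\xi'_k)
&=\sum_{(a,b,c)\in\Gamma_{\xi_j}}h_{\xi_j}h_ah_bh_c\;
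\widehat\gamma(\xi_1,\dots,a,\dots,\xi_k,b\,;\,\vec\xi'_k,c),\label{Bplus}\\
\big([B^-_{j,k+1}]^\omega\gamma\big)^{\wedge}(\vec\xi_k;\vec\xi'_k)
&=\sum_{(a,b,c)\in\Gamma_{\xi'_j}}h_{\xi'_j}h_ah_bh_c\;
\widehat\gamma(\vec\xi_k,c\,;\,\xi'_1,\dots,a,\dots,\xi'_k,b).\label{Bminus}
\end{align}
Here $a$ replaces $\xi_j$ in \eqref{Bplus} and $\xi_j'$ in
\eqref{Bminus}.\footnote{In the display defining $[B^-_{1,k+1}]^\omega$ in
\cite[Subsection 2.2]{SS}, the prime on $\xi_1$ is missing from two subscripts
of $h$. Formula \eqref{Bminus} is the intended one, as written out in
\cite[Subsection 6.2]{SS}.} Setting all signs equal to $1$ gives back
$B^\pm_{j,k+1}$.

These sums are finite when $\gamma$ is a trigonometric polynomial. We prove
each estimate for such $\gamma$ and extend the operator concerned by
continuity. In particular, Theorem \ref{thm:main} shows that the series
\eqref{Bplus} and \eqref{Bminus} converge unconditionally in $L^2(\Omega)$ for
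every $\gamma\in H^\alpha_{k+1}$ with $\alpha>\frac d4$, and that they give the
Fourier coefficients of the extensions.

\section{The randomized estimate}\label{sec:main}

Theorem \ref{thm:intro1} is the case $d=3$ of the following statement.

\begin{theorem}\label{thm:main}
Let $\alpha>\frac d4$, and put
\[
\kappa=\sum_{q\in\Z^d}\jb{q}^{-4\alpha}<\infty,\qquad
M=2\max\{\kappa,3^\alpha\}.
\]
Then, for $1\leq j\leq k$ and $\gamma\in H^\alpha_{k+1}$,
\begin{equation}\label{main}
\big\|[B^\pm_{j,k+1}]^\omega\gamma\big\|_{L^2(\Omega;H^\alpha_k)}
\leq\sqrt M\,\|\gamma\|_{H^\alpha_{k+1}}.
\end{equation}
Hence $[B_{j,k+1}]^\omega$ satisfies the same bound with constant
$C_0=2\sqrt M$.
\end{theorem}

Applying the theorem to $\U^{(k+1)}(t)\gamma$ and integrating in $t$ gives the
spacetime form of the estimate, as in \cite{SS}.

\begin{corollary}
Under the same assumptions, for every $T>0$,
\begin{equation}\label{spacetime}
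\big\|[B_{j,k+1}]^\omega\,\U^{(k+1)}(t)\gamma\big\|
_{L^2(\Omega\times[0,T];H^\alpha_k)}
\leq C_0\sqrt T\,\|\gamma\|_{H^\alpha_{k+1}}.
\end{equation}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\xi\in\Z^d$ and a finitely supported $f:\Gamma_\xi\to\mathbb C$, and let
\[
X=\sum_{(a,b,c)\in\Gamma_\xi}h_\xi h_ah_bh_c\,f(a,b,c).
\]
It is enough to prove that
\begin{equation}\label{scalar}
\jb{\xi}^{2\alpha}\,\E|X|^2\leq M\sum_{\Gamma_\xi}W|f|^2 .
\end{equation}
Indeed, \eqref{Bplus} and \eqref{Bminus} have this form with $\xi=\xi_j$ and
$\xi=\xi_j'$. Multiply \eqref{scalar} by the weights $\jb{\cdot}^{2\alpha}$ of
the other $2k-1$ frequencies and sum over $(\vec\xi_k;\vec\xi_k')$. The sets
$\Gamma_\xi$ partition $(\Z^d)^3$, so by Plancherel's theorem the result is the
square of \eqref{main}.

The triples of $\Gamma_\xi$ with $c\in\{a,b\}$ form the set
\[
D=\{(\xi,q,q):q\in\Z^d\}\cup\{(q,\xi,q):q\in\Z^d\},
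\]
on which $h_\xi h_ah_bh_c=1$. Thus $X=m+Y$, where $m=\sum_Df$ is deterministic
and $Y$ is the sum over $\Gamma_\xi\setminus D$.

\smallskip
\emph{The mean.} We have
$W(\xi,q,q)=W(q,\xi,q)=\jb{\xi}^{2\alpha}\jb{q}^{4\alpha}$. By the
Cauchy-Schwarz inequality,
\begin{equation}\label{mean}
\jb{\xi}^{2\alpha}|m|^2
\leq\Big(\sum_D\frac{\jb{\xi}^{2\alpha}}{W}\Big)\Big(\sum_DW|f|^2\Big)
\leq2\kappa\sum_DW|f|^2 .
\end{equation}

\smallskip
\emph{The variance.} Let $(a,b,c)\in\Gamma_\xi\setminus D$. Then
$h_ah_bh_c=h_A$, where $A$ is the three-element set $\{a,b,c\}$ if $a\neq b$,
and $A=\{c\}$ if $a=b$. \emph{The set $A$ determines the triple up to the order
of $a$ and $b$.} For if $A$ has three elements, then
$2c=\big(\sum_{q\in A}q\big)-\xi$, and $a,b$ are the other two elements. If
$A=\{c\}$, then $2a=2b=\xi+c$. The last formula also shows that $A\neq\{\xi\}$,
since $a\neq c$.

Consequently $Y=h_\xi\sum_{A\neq\{\xi\}}f_A\,h_A$, where $f_A$ is the sum of $f$
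over the at most two triples that give $A$. By \eqref{walsh}, $\E Y=0$ and
$\E|Y|^2=\sum_A|f_A|^2\leq2\sum_{\Gamma_\xi\setminus D}|f|^2$. With
\eqref{weight} this yields
\begin{equation}\label{variance}
\jb{\xi}^{2\alpha}\,\E|Y|^2
\leq2\cdot3^\alpha\sum_{\Gamma_\xi\setminus D}W|f|^2 .
\end{equation}
Since $\E|X|^2=|m|^2+\E|Y|^2$, adding \eqref{mean} and \eqref{variance} proves
\eqref{scalar}.
\end{proof}

\begin{remark}\label{rem:variance}
The bound \eqref{variance} holds for every $\alpha\geq0$. The hypothesis
$\alpha>\frac d4$ was used only for the mean.
\end{remark}

\section{The range of regularity exponents}\label{sec:range}

The two propositions of this section come from a closer look at the mean.
Together they give Theorem \ref{thm:intro2}.

\subsection{General density matrices}

\begin{proposition}
Let $\alpha\leq\frac d4$, $1\leq j\leq k$ and $T>0$. There is no constant $C_0$
for which \eqref{spacetime} holds for all trigonometric polynomials $\gamma$.
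In particular, $[B_{j,k+1}]^\omega$ is not bounded from $H^\alpha_{k+1}$ to
$L^2(\Omega;H^\alpha_k)$.
\end{proposition}

\begin{proof}
Let
\[
\gamma_N=\sum_{0<|q|\leq N}\jb{q}^{-4\alpha}e^{iq\cdot(x_j-x'_{k+1})},
\qquad
\kappa_N=\sum_{0<|q|\leq N}\jb{q}^{-4\alpha}.
\]
Then $\U^{(k+1)}(t)\gamma_N=\gamma_N$ and
$\|\gamma_N\|^2_{H^\alpha_{k+1}}=\kappa_N$. The triples that contribute to
\eqref{Bplus} and \eqref{Bminus} are $(q,0,q)$ and $(0,q,0)$ respectively, and
for these the product of the four signs is $1$. So, for every $\omega$,
\[
[B_{j,k+1}]^\omega\gamma_N
=\sum_{0<|q|\leq N}\jb{q}^{-4\alpha}\big(1-e^{iq\cdot(x_j-x_j')}\big).
\]
The constant Fourier coefficient of this function is $\kappa_N$. Thus
\eqref{spacetime} would imply $\kappa_N\leq C_0\sqrt{\kappa_N}$, whereas
$\kappa_N\to\infty$.
\end{proof}

\subsection{Symmetric density matrices}

A density matrix is \emph{permutation symmetric} if it does not change when the
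pairs $(x_r,x_r')$ are permuted.

\begin{proposition}
Let $\alpha\geq0$ and $1\leq j\leq k$. Every permutation symmetric
trigonometric polynomial $\gamma$ of order $k+1$ satisfies
\[
\big\|[B_{j,k+1}]^\omega\gamma\big\|_{L^2(\Omega;H^\alpha_k)}
\leq\big(2+2\sqrt{2\cdot3^\alpha}\,\big)\|\gamma\|_{H^\alpha_{k+1}}.
\]
Hence $[B_{j,k+1}]^\omega$ extends, with this bound, to all permutation
symmetric $\gamma\in H^\alpha_{k+1}$, and \eqref{spacetime} holds for them with
this constant in place of $C_0$.
\end{proposition}

\begin{proof}
Decompose \eqref{Bplus} and \eqref{Bminus} as $m^\pm+Y^\pm$, as in Section
\ref{sec:main}. By Remark \ref{rem:variance}, each of $Y^\pm$ contributes at
most $\sqrt{2\cdot3^\alpha}\,\|\gamma\|_{H^\alpha_{k+1}}$ to the norm. Write
$\xi=\xi_j$, $\xi'=\xi_j'$, and display only the arguments of $\widehat\gamma$
with indices $j$ and $k+1$. The two families that make up $D$ have one triple
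in common, so
\begin{align*}
m^+&=\sum_q\widehat\gamma(\xi,q;\xi',q)+\sum_q\widehat\gamma(q,\xi;\xi',q)
-\widehat\gamma(\xi,\xi;\xi',\xi),\\
m^-&=\sum_q\widehat\gamma(\xi,q;\xi',q)+\sum_q\widehat\gamma(\xi,q;q,\xi')
-\widehat\gamma(\xi,\xi';\xi',\xi').
\end{align*}
Symmetry gives $\widehat\gamma(q,\xi;\xi',q)=\widehat\gamma(\xi,q;q,\xi')$, and
therefore
\[
m^+-m^-=\widehat\gamma(\xi,\xi';\xi',\xi')-\widehat\gamma(\xi,\xi;\xi',\xi).
\]
As $(\vec\xi_k;\vec\xi_k')$ varies, each term on the right runs through
distinct Fourier coefficients of $\gamma$. Since $\alpha\geq0$, each
contributes at most $\|\gamma\|_{H^\alpha_{k+1}}$. This proves the bound. The
remaining assertions follow because symmetry is preserved both by truncating
all frequencies to a common ball and by the free evolution.
\end{proof}

\section{Duhamel expansions in the randomized hierarchies}\label{sec:duhamel}

For completeness we prove the other two theorems of \cite{SS}, following the
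scheme used there. Put
$[B^{(\ell+1)}]^\omega=\sum_{j=1}^\ell[B_{j,\ell+1}]^\omega$. Let
$(\gamma^{(\ell)}(t))_{\ell\geq1}$ be deterministic, measurable in $t$, and such
that $\|\gamma^{(\ell)}(t)\|_{H^\alpha_\ell}\leq C_1^\ell$ for all $\ell$ and
$t$. Given $\omega_2,\omega_3,\ldots\in\Omega$, the Duhamel term of length $n$
is
\begin{multline*}
\sigma^{(k)}_n(t_k)=(-i)^n\int_{0\leq t_{k+n}\leq\dots\leq t_{k+1}\leq t_k}
\U^{(k)}(t_k-t_{k+1})[B^{(k+1)}]^{\omega_{k+1}}\cdots\\
\cdots\U^{(k+n-1)}(t_{k+n-1}-t_{k+n})[B^{(k+n)}]^{\omega_{k+n}}
\gamma^{(k+n)}(t_{k+n})\,dt_{k+1}\cdots dt_{k+n}.
\end{multline*}
As in \cite{SS}, a list $(\vec\xi_\ell;\vec\xi_\ell')$ is called
\emph{non-resonant} if $|\xi_1|>\dots>|\xi_\ell|>|\xi_1'|>\dots>|\xi_\ell'|$.

\begin{theorem}[{\cite[Theorems 5.2 and 6.4]{SS}}]
Assume one of the following:
\begin{itemize}
\item[(i)] $\alpha>\frac d4$, and the $\omega_\ell$ are chosen independently;
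\item[(ii)] $\alpha\geq0$, all $\omega_\ell$ equal one random parameter
$\omega$, and the Fourier coefficients of every $\gamma^{(\ell)}(t)$ are
supported on non-resonant lists.
\end{itemize}
Then there is $T=T(C_1,\alpha,d)>0$ such that, for every $k$,
\[
\lim_{n\to\infty}\ \sup_{0\leq t\leq T}
\E\big\|\sigma_n^{(k)}(t)\big\|_{H^\alpha_k}^2=0 .
\]
\end{theorem}

\begin{proof}
Expand each $[B^{(\ell+1)}]^{\omega_{\ell+1}}$ into its $2\ell$ terms
$\pm[B^\pm_{j,\ell+1}]^{\omega_{\ell+1}}$. The operator in the integrand
becomes a sum of $2^nk(k+1)\cdots(k+n-1)$ products. We claim that each such
product $K$ satisfies
\begin{equation}\label{chain}
\big(\E\|K\gamma\|^2_{H^\alpha_k}\big)^{1/2}
\leq L^n\|\gamma\|_{H^\alpha_{k+n}}
\end{equation}
for deterministic $\gamma$. Here $L=\sqrt M$ in case (i). In case (ii),
$L=3^{\alpha/2}$ and $\widehat\gamma$ is supported on non-resonant lists.

In case (i), each collision operator acts on a density matrix that does not
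depend on its own random parameter. So \eqref{chain} follows from Fubini's
theorem, the unitarity of the free evolution and $n$ applications of
\eqref{main}.

In case (ii), let $\chi_\eta$ be the product of the $h_q$ over the entries $q$
of a list $\eta$. By \eqref{Bplus} and \eqref{Bminus},
$[B^\pm_{j,\ell+1}]^\omega e_\eta=\chi_\eta\chi_\zeta e_\zeta$, where $\zeta$
arises from $\eta$ by merging three entries $a,b,c$ into $a+b-c$. Along the
product $K$ the intermediate signs occur squared, so
\[
Ke_\eta=\theta_\eta\,\chi_\eta\,\chi_{\pi(\eta)}\,e_{\pi(\eta)}
\]
with a deterministic list $\pi(\eta)$ and a deterministic number $\theta_\eta$
of modulus one. By \eqref{weight}, each $e_\eta$ satisfies \eqref{chain}. A
non-resonant list has distinct entries and is determined by the set of its
entries, so the corresponding $\chi_\eta$ are orthonormal by \eqref{walsh}.
Hence, for distinct non-resonant $\eta$ and $\tilde\eta$, the functions
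$Ke_\eta$ and $Ke_{\tilde\eta}$ are orthogonal in $L^2(\Omega;H^\alpha_k)$: in
the space variables if $\pi(\eta)\neq\pi(\tilde\eta)$, and in $\omega$
otherwise. This proves \eqref{chain}.

For $t\leq T$, the region of integration has volume at most $T^n/n!$. By
Minkowski's inequality,
\[
\big(\E\|\sigma_n^{(k)}(t)\|^2_{H^\alpha_k}\big)^{1/2}
\leq\binom{k+n-1}{n}(2LT)^nC_1^{k+n}\leq(2C_1)^k(4LC_1T)^n .
\]
The choice $T=(8LC_1)^{-1}$ completes the proof.
\end{proof}

\end{document}
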